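# Every symmetric algebra has a symmetric quasi-hereditary envelope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazorchuk and Miemietz asked whether every finite-dimensional symmetric algebra is a centralizer subalgebra of a symmetric quasi-hereditary algebra. They proved this for rigid algebras. We prove it in general, over any field. We also show that every quasi-hereditary cover of a symmetric algebra extends to such an envelope. In characteristic other than 2, an envelope with a duality exists exactly when the algebra is symmetric and cellular. Along the way we realize every cellular algebra as the endomorphism algebra of a tilting module in a highest weight category with duality. Finally, we determine the idempotent quotients of symmetric quasi-hereditary algebras.

## 1. Introduction

### Definitions

Let $k$ be a field and $D=\operatorname{Hom}_k(-,k)$. Modules are finite-dimensional left modules unless stated otherwise. The letter $C$ denotes a *locally bounded* algebra: $C=\bigoplus_{i,j}1_iC1_j$ for orthogonal idempotents $1_i$, with all $C1_i$ and $1_iC$ finite-dimensional. All other algebras are finite-dimensional.

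The algebra $C$ is *symmetric* if it has a *symmetrizing trace*, that is, a linear form $t$ for which $t(xy)$ is symmetric and nondegenerate.

It is *quasi-hereditary* if its simple modules $L(\lambda)$ are indexed by an interval-finite poset and each projective cover $P(\lambda)$ has a nonzero quotient $\Delta(\lambda)$ such that:

- the composition factors of $\operatorname{rad}\Delta(\lambda)$ have labels $<\lambda$;
- the kernel of $P(\lambda)\to\Delta(\lambda)$ is filtered by modules $\Delta(\nu)$ with $\nu>\lambda$.

An *envelope* of $A$ is a symmetric quasi-hereditary algebra $C$ with an idempotent $e$ such that $eCe\cong A$. Only symmetric algebras can have envelopes.

A *section* of a quasi-hereditary algebra $C$ is a quasi-hereditary subquotient $g(C/H)g$ of the usual kind. Here $H$ is generated by the primitive idempotents with labels in an upper set $\Omega$. The idempotent $g\in C$ is such that $\{\nu\notin\Omega:gL(\nu)\ne0\}$ is an upper set in the complement of $\Omega$.

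A pair $(Q,e)$ is a *cover* of $A=eQe$ if $Q\to\operatorname{End}_A(eQ)^{\rm op}$ is bijective [Ro].

An *involution* $*$ is a linear anti-automorphism whose square is the identity. A bilinear form on a module is *contravariant* if $(ax,y)=(x,a^*y)$. A *duality* is an involution fixing the $1_i$ such that every simple module has endomorphism ring $k$ and carries a nonzero symmetric contravariant form.

### Previous results

Dlab and Ringel [DR1] showed that every algebra has the form $eQe$ with $Q$ quasi-hereditary. Mazorchuk and Miemietz [MM] asked whether every symmetric algebra has an envelope. Over an algebraically closed field they proved two results:

1. An envelope exists if the algebra has a multiplicative filtration with semisimple layers that is self-dual for the trace form. This covers rigid symmetric algebras and suitably graded ones.
2. Every algebra is an idempotent subquotient of a symmetric quasi-hereditary algebra.

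Miemietz and Turner [MT] realized Ringel self-dual quasi-hereditary algebras, equipped with a suitable tilting bimodule, as sections of symmetric quasi-hereditary algebras. Special families include the Cubist algebras [CT]. To my knowledge these are the best previous results, and the general question has remained open.

Self-adjoint corners of quasi-hereditary algebras with a suitable duality are cellular [KX], as are endomorphism algebras of tilting modules [AST, BT]. Bellamy and Thiel [BT] asked whether all cellular algebras arise in the latter way.

### New results

**Theorem A.** Every symmetric algebra $A$ over any field has an envelope $C$ that is quasi-hereditary both for an order and for its opposite. If $A$ has Loewy length $\ell$, one can take $C=\bigoplus_{p,q\in\mathbb Z}1_pC1_q$ with $1_pC1_p\cong A$ and $1_pC1_q=0$ for $|p-q|>\ell$.

The highest weight theory can also be prescribed. Call a bimodule map $\mu:DQ\to Q$ *self-adjoint* if $\phi(\mu\psi)=\psi(\mu\phi)$ for all $\phi,\psi\in DQ$.

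**Theorem B.** Let $Q$ be quasi-hereditary and let $e\in Q$ be an idempotent. The following are equivalent.

1. There are a symmetric quasi-hereditary algebra $C$, a section $g(C/H)g\cong Q$, and an idempotent $\hat e\in gCg$ lifting $e$, such that $\hat eC\hat e\to eQe$ is bijective.
2. The idempotent $e$ lies in the image of a self-adjoint bimodule map $DQ\to Q$.

In that case one can arrange that $\hat e$ kills every standard module whose label is outside the section.

Both conditions hold whenever $(Q,e)$ is a cover of a symmetric algebra. If such a cover has a duality preserving $e$ and a symmetrizing trace of $eQe$, then $C$ can be chosen with a duality that fixes $\hat e$ and induces the given one on $Q$.

**Theorem C.** Let $A$ be cellular over any field, with cell modules $W(\lambda)$, and refine its cell poset to a total order. There are a quasi-hereditary algebra $Q$ with duality on this poset and an idempotent $e=e^*$ such that $eQe\cong A$ as algebras with involution and $e\Delta(\lambda)\cong W(\lambda)$. If $A$ is symmetric, then $(Q,e)$ is a cover.

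**Theorem D.** Suppose $\operatorname{char}k\neq2$. An algebra with involution has the form $eCe$, with $C$ symmetric quasi-hereditary with duality and $e=e^*$, if and only if it is symmetric and cellular for that involution. In characteristic 2, the "if" direction holds provided some symmetrizing trace is $*$-invariant.

**Theorem E.** Suppose $A/\operatorname{rad}A\cong k^n$. The following are equivalent.

1. $A$ is a quotient of a symmetric quasi-hereditary algebra by an ideal generated by idempotents.
2. $A$ is a homomorphic image of a quasi-hereditary algebra.
3. A complete set of primitive orthogonal idempotents of $A$ can be ordered so that $e_i\bigl(A/\sum_{j>i}Ae_jA\bigr)e_i=k$ for all $i$.

Theorem A answers the question of [MM] and applies, for instance, to every block of every finite group algebra. Theorem B gives the group algebra of the symmetric group $\mathfrak S_n$ an envelope with duality that has the Schur algebra $S(n,n)$ as a section. Corollary 6 below answers the question of [BT].

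## 2. Preliminaries

We use the following facts about a finite-dimensional quasi-hereditary algebra $Q$ [Ri]. Write $\mathcal F(\Delta)$ and $\mathcal F(\nabla)$ for the categories of modules with standard and costandard filtrations. Modules lying in both are *tilting*.

- **(R1)** $\mathcal F(\Delta)$ is closed under summands, and $\operatorname{Ext}^1(\mathcal F(\Delta),\mathcal F(\nabla))=0$.
- **(R2)** The indecomposable tilting modules are the $T(\lambda)$, where $T(\lambda)$ contains $L(\lambda)$ once and otherwise only lower composition factors. There is an exact sequence $0\to Q\to T_0\to X\to0$ with $T_0$ tilting and $X\in\mathcal F(\Delta)$.
- **(R3)** Let $T$ be a *full* tilting module, meaning that every $T(\lambda)$ is a summand. Then $R=\operatorname{End}_Q(T)^{\rm op}$ is quasi-hereditary for the opposite order, $DT$ is a full tilting $R$-module, and $Q=\operatorname{End}_{R^{\rm op}}(T)$. The functor $\operatorname{Hom}_Q(T,-)$ is fully faithful on $\mathcal F(\nabla)$ and sends $\nabla(\lambda)$ to $\Delta_R(\lambda)$.

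The first lemma is a locally bounded version of a criterion of Dlab and Ringel [DR2]. Suppose the $1_i$ are indexed by $\mathbb Z$, allowing some to be zero. Put
$$H_i=\sum_{j\ge i}C1_jC,\qquad X_i=(C/H_{i+1})1_i,\qquad Y_i=1_i(C/H_{i+1}),\qquad B_i=1_iX_i .$$

**Lemma 1.** Assume for every $i$ that:

- **(L1)** $B_i$ is quasi-hereditary, with standard modules $\Delta_i(\lambda)$;
- **(L2)** multiplication $X_i\otimes_{B_i}Y_i\to H_i/H_{i+1}$ is bijective;
- **(L3)** $Y_i\in\mathcal F(\Delta)$ and $DX_i\in\mathcal F(\nabla)$ as $B_i$-modules.

Then $C$ is quasi-hereditary for the lexicographic order on pairs $(i,\lambda)$, with $\Delta(i,\lambda)=X_i\otimes_{B_i}\Delta_i(\lambda)$. Each $B_i$ is a section of $C$.

Condition (L3) is automatic if $X_i$ and $Y_i$ are projective over $B_i$.

*Proof.* For a simple module $L$, let $i$ be maximal with $1_iL\neq0$. Then $L$ is a $C/H_{i+1}$-module. The map $L\mapsto1_iL$ identifies the simple modules having this value of $i$ with the simple $B_i$-modules. This gives the labelling.

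Lift a primitive idempotent of $B_i$ belonging to $\lambda$ to a primitive idempotent $f\in1_iC1_i$. Then $P(i,\lambda)=Cf$ has the finite filtration $(H_jf)_{j\ge i}$, with layers $X_j\otimes_{B_j}Y_jf$.

By (R1), each $Y_jf$ has a standard filtration, and the functor $X_j\otimes_{B_j}-=D\operatorname{Hom}_{B_j}(-,DX_j)$ is exact on $\mathcal F(\Delta)$. Moreover, $Y_if$ is the indecomposable projective $B_i$-module belonging to $\lambda$. So $Cf$ has a filtration of the required kind.

The module $\Delta(i,\lambda)$ is killed by $H_{i+1}$ and satisfies $1_i\Delta(i,\lambda)=\Delta_i(\lambda)$. This gives the condition on composition factors. Finally, $H_{i+1}$ is generated by the primitive idempotents with labels $(j,\nu)$, $j>i$, so $B_i$ is a section. ∎

**Lemma 2.** Let $C$ have an involution and let $g=g^*$ be an idempotent. Let $U$ be a $gCg$-module with a symmetric contravariant form. There is a $C$-module $\widetilde U$ such that $g\widetilde U=U$, no nonzero submodule of $\widetilde U$ is killed by $g$, and the form extends to a symmetric contravariant form on $\widetilde U$. If $U$ is simple, so is $\widetilde U$.

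*Proof.* Take the intermediate extension: the quotient of $Cg\otimes_{gCg}U$ by its largest submodule killed by $g$. The formula $(x\otimes u,y\otimes v)=(u,x^*yv)$ defines a symmetric contravariant form on the tensor product. A submodule killed by $g$ is orthogonal to the generating subspace $g\otimes U$, hence to everything. So the form descends. If $U$ is simple, every nonzero submodule of $\widetilde U$ contains $U$, which generates $\widetilde U$. ∎

Given an involution, let $M^\circ$ denote $DM$ made into a left module through $*$.

**Lemma 3.**

(a) If $C$ has a duality and $\operatorname{char}k\ne2$, then each simple module is the top of $Cf$ for a primitive idempotent $f=f^*$.

(b) In any characteristic, a quasi-hereditary algebra $Q$ with duality has a full tilting module $T$ with a nondegenerate symmetric contravariant form whose adjoint involution is a duality on $R=\operatorname{End}_Q(T)^{\rm op}$.

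*Proof.* (a) Given a simple module $L$, choose $i$ with $1_iL\ne0$. Then $\operatorname{End}_k(1_iL)$ is a $*$-stable factor of the semisimple quotient of $1_iC1_i$. Orthogonal projection onto a nonisotropic line is a self-adjoint primitive idempotent in this factor. If $x$ is any lift of it, a suitable polynomial in $xx^*$ is a self-adjoint idempotent lift.

(b) Since $\circ$ fixes simple modules, $T(\lambda)^\circ\cong T(\lambda)$. So $T(\lambda)$ has a nondegenerate contravariant form $\beta$. For a primitive idempotent $f$ belonging to $\lambda$, the space $fT(\lambda)$ is a line. Hence the local ring $\operatorname{End}T(\lambda)$ has residue field $k$.

Suppose $\operatorname{char}k\ne2$, and take $f=f^*$. The endomorphism $h$ defined by $\beta(x,y)+\beta(y,x)=\beta(hx,y)$ acts as $2$ on $fT(\lambda)$, so it is invertible. Let $T$ be the orthogonal sum of the $T(\lambda)$ with these symmetrized forms. Then $R/\operatorname{rad}R$ is a product of $*$-stable copies of $k$.

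In characteristic 2, let $T$ be the orthogonal sum of the modules $T(\lambda)\oplus T(\lambda)^\circ$ with their hyperbolic forms. Then $R/\operatorname{rad}R$ is a product of $*$-stable copies of $M_2(k)$. Every involution of $M_2(k)$ is adjoint to a symmetric or skew-symmetric form, and in characteristic 2 such a form is symmetric. ∎

## 3. Self-dual filtrations: proof of Theorem A

For a semisimple direct factor of $A$, a direct sum of $\mathbb Z$ copies of that factor is an envelope. So assume that $A\neq0$ has no simple block.

Let $\tau$ be a symmetrizing trace, $J=\operatorname{rad}A$, and $\ell\ge2$ the Loewy length. The orthogonal $I^\perp$ of an ideal $I$ is its annihilator on either side.

**Proposition 4.** For some $N\in\{\ell,\ell+1\}$ there are ideals
$$A=I_0\supseteq I_1=J\supseteq I_2\supseteq\dots\supseteq I_N=0$$
with $I_j^\perp=I_{N-j}$ and $I_aI_b\subseteq I_{a+b}$. Here $I_j=A$ for $j<0$ and $I_j=0$ for $j>N$.

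*Proof.* We intersect the radical and socle series, as in Iarrobino's study of Gorenstein algebras [Ia]. Put
$$Z_r=(J^r)^\perp,\qquad U=\sum_{r\ge0}(J^r\cap Z_{r+1}),\qquad M=\sum_{r\ge0}(J^r\cap Z_r)\subseteq U .$$

We claim that $U^\perp=M$. We have $U^\perp=\bigcap_p(Z_p+J^{p+1})$. Choose a basis adapted to both flags $(J^r)$ and $(Z_r)$, so that $U^\perp$ and $M$ are spanned by basis vectors. For a basis vector $b$, let $r$ be maximal with $b\in J^r$ and $s$ minimal with $b\in Z_s$. Membership of $b$ in either space is equivalent to $s\le r$, which proves the claim.

Since there is no simple block, $Z_1\subseteq J$ and hence $U\subseteq J$. The definitions give $JU\subseteq M$, so $JU^2=0$.

Let $N=\ell$ if $\ell$ is odd or $U=M$, and let $N=\ell+1$ otherwise. Put $m=\lfloor N/2\rfloor\geq1$. From $J^N=0$ we get $J^m\subseteq Z_{m+1}$ and $J^{N-m}\subseteq Z_{N-m}$. Therefore
$$J^m\subseteq U,\qquad J^{N-m}\subseteq M .$$
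Define
$$I_j=J^j+U,\qquad I_{N-j}=I_j^\perp\qquad(0\le j\le m).$$
Then $I_m=U$ and $I_{N-m}=M$, and these agree when $N$ is even. So we have a well-defined, decreasing, self-dual chain with $I_1=J$.

For multiplicativity it suffices to show that $\tau(I_aI_bI_c)=0$ whenever $a,b,c\ge0$ and $a+b+c=N$. This condition is invariant under cyclic permutations.

If some index, say $c$, is at least $N-m$, then $a+b\le m$. In that case $I_aI_b\subseteq J^{a+b}+U=I_c^\perp$.

Otherwise $1\le a,b,c\le m$. Expand $(J^a+U)(J^b+U)(J^c+U)$, permuting cyclically under $\tau$:

- The term without $U$ is $J^N=0$.
- A term with one factor $U$ lies in $UJ^{N-m}\subseteq UM=0$.
- A term with at least two factors $U$ lies in $JU^2=0$. ∎

*Remark.* This filtration does not depend on $\tau$, and it is the radical filtration when $A$ is rigid. The bound on $N$ is sharp. Any chain as in the proposition has $N\ge\ell$, and an even $N$ forces $\dim A$ to be even. For even $\ell\ge4$, the symmetric algebra $k[x,y]/(xy,x^{\ell-1}-y^2)$ has Loewy length $\ell$ and dimension $\ell+1$, so it requires $N\ge\ell+1$.

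*Proof of Theorem A.* We apply the construction of [MM] to this filtration and verify its properties over any field. Set
$$1_pC1_q=I_{p-q}/I_{N+p-q}\qquad(p,q\in\mathbb Z),$$
with multiplication induced from $A$. This is well defined by multiplicativity. The diagonal entries are $A$, and the entries with $|p-q|\ge N$ vanish.

Let $t$ equal $\tau$ on each diagonal entry and zero elsewhere. It pairs opposite entries $I_d$ and $A/I_{N-d}$ symmetrically and perfectly. So $C$ is symmetric.

For $p,q\le i$, the space $1_pH_i1_q$ is the image of $I_{i-q}$. Hence $B_i=A/J$ and $Y_i1_q=I_{i-q}/I_{i-q+1}$. The space $1_pX_i$ is $A/J$ for $i-N<p\le i$ and is zero otherwise. Also
$$1_p(H_i/H_{i+1})1_q=\frac{I_{i-q}+I_{N+p-q}}{I_{i-q+1}+I_{N+p-q}},$$
which is $Y_i1_q$ for $p>i-N$ and zero otherwise. This proves (L2). Conditions (L1) and (L3) hold because $B_i$ is semisimple; we give it the discrete order. So Lemma 1 applies.

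Reversing the indices turns $C$ into the opposite of the algebra constructed from $A^{\rm op}$. Semisimplicity of the $B_i$ and (L2) are left–right symmetric conditions. Hence Lemma 1 also applies to the reversed order. ∎

## 4. Extending a quasi-hereditary algebra: proof of Theorem B

### 4.1. Necessity

Assume (1). Let $t$ be a symmetrizing trace of $gCg$, and let $\pi:gCg\to Q$ be the projection, with kernel $K$. The map $x\mapsto t(x\,\cdot)$ is a bimodule isomorphism $K^\perp\cong DQ$. Under it, $\pi|_{K^\perp}$ becomes a bimodule map $\mu:DQ\to Q$, which is self-adjoint because $t(xy)=t(yx)$.

Since $t(\hat eK)=t(\hat eK\hat e)=0$, we have $\hat e\in K^\perp$. Thus $e\in\operatorname{im}\mu$.

### 4.2. A Morita context

Now let $\mu:DQ\to Q$ be any self-adjoint bimodule map. We construct an algebra $C(Q,\mu)$. For $\mu=0$ and Ringel self-dual $Q$, this is essentially the algebra of [MT]. The deformation by $\mu$ is what allows the corner $eQe$ to lift unchanged.

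Choose $T$ and $R$ as in (R3). Put $(B_i,V_i)=(Q,T)$ for even $i$ and $(B_i,V_i)=(R,DT)$ for odd $i$. Then $V_i$ is a $B_i$-$B_{i+1}$-bimodule, it is tilting on the left, and $B_i=\operatorname{End}_{B_{i+1}^{\rm op}}(V_i)$.

For $x\in V_i$ and $y\in V_{i+1}$, write $\langle x,y\rangle=\langle y,x\rangle$ for the evaluation pairing. Define $[x,y]\in DB_i$ by $[x,y](b)=\langle bx,y\rangle$. This gives a bimodule isomorphism
$$V_i\otimes_{B_{i+1}}V_{i+1}\xrightarrow{\ \sim\ }DB_i,\tag{1}$$
because its dual is the natural map $B_i\to\operatorname{End}_{B_{i+1}^{\rm op}}(V_i)$.

Let $x,y\in T$ and $\xi,\eta\in DT$. Put $x\xi=\mu[x,\xi]\in Q$, and define $\xi y\in R$ by requiring $x(\xi y)=(x\xi)y$ for all $x$. The second product is $Q$-balanced and $R$-bilinear. By self-adjointness,
$$\langle x,(\xi y)\eta\rangle=[y,\eta](\mu[x,\xi])=[x,\xi](\mu[y,\eta])=\langle x,\xi(y\eta)\rangle .$$
Using (1), we obtain bimodule maps $\mu_i:DB_i\to B_i$, with $\mu_0=\mu$, whose products $xy=\mu_i[x,y]$ satisfy
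$$(xy)z=x(yz)\qquad(x,z\in V_i,\ y\in V_{i+1}).\tag{2}$$
Hence $(xy)[z,w]=[x(yz),w]=[x,(yz)w]=[x,y](zw)$. By (1), this says
$$\mu_i(\phi)\psi=\phi\,\mu_i(\psi)\qquad(\phi,\psi\in DB_i).\tag{3}$$

### 4.3. The algebra $C(Q,\mu)$

Let $S_i=B_i\oplus DB_i$, with the associative product
$$(b,\phi)(c,\psi)=(bc,\ b\psi+\phi c+\mu_i(\phi)\psi).$$
Define algebra maps $\pi^\pm:S_i\to B_i$ and linear injections $\iota^\pm:DB_i\to S_i$ by
$$\pi^-(b,\phi)=b,\qquad \pi^+(b,\phi)=b+\mu_i\phi,\qquad \iota^+\phi=(0,\phi),\qquad \iota^-\phi=(\mu_i\phi,-\phi).$$
Direct substitution, using (3), gives
$$\pi^\pm\iota^\pm=\mu_i,\qquad \pi^\mp\iota^\pm=0,\qquad s\,\iota^\pm(\phi)\,s'=\iota^\pm\bigl(\pi^\pm(s)\,\phi\,\pi^\pm(s')\bigr).\tag{4}$$

Define $C=C(Q,\mu)$ as follows. Put $1_iC1_i=S_i$. Let $1_iC1_{i\pm1}$ be a copy $V_i^\pm=\{x^\pm:x\in V_i\}$ of $V_i$. All other entries are zero. For composable elements set
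$$sx^\pm=(\pi^\pm(s)x)^\pm,\qquad x^\pm s=(x\pi^\mp(s))^\pm,\qquad x^\pm y^\mp=\iota^\pm[x,y],\qquad x^\pm y^\pm=0 .$$

*Associativity.* Consider a triple product.

- With at most one off-diagonal factor, associativity holds because the $\pi^\pm$ are homomorphisms.
- With two off-diagonal factors of the same sign, both bracketings vanish. With two of opposite signs, use the last identity in (4) and the fact that $[\ ,\ ]$ is balanced and bilinear over the $B_i$.
- With three off-diagonal factors of alternating signs, the two bracketings are $((xy)z)^\pm$ and $(x(yz))^\pm$, which agree by (2). For all other sign patterns both vanish, since $\pi^\mp\iota^\pm=0$.

*Symmetry.* Put $t(b,\phi)=(-1)^i\phi(1)$ on $S_i$, and $t=0$ off the diagonal. For $x\in V_i$ we have
$$t\bigl((b,\phi)(c,\psi)\bigr)=(-1)^i\bigl(\psi(b)+\phi(c)+\psi(\mu_i\phi)\bigr),$$
$$t(x^\pm y^\mp)=\pm(-1)^i\langle x,y\rangle=t(y^\mp x^\pm).$$
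Both pairings are nondegenerate. The first is symmetric by (3) evaluated at $1$.

*Quasi-heredity.* Let $p,q\le i$. The space $1_pH_{i+1}1_q$ vanishes unless $p=q=i$. In that case it equals $\iota^+(DB_i)=\ker\pi^-$, by (1). So $\pi^-$ identifies the algebra $B_i$ of Lemma 1 with the present $B_i$, and
$$X_i=B_i\oplus V_{i-1}^+,\qquad Y_i=B_i\oplus V_i^-,$$
$$H_i/H_{i+1}=B_i\oplus V_{i-1}^+\oplus V_i^-\oplus\iota^+(DB_{i-1}).$$
Thus (L2) follows from (1). Since $V_i$ is tilting and $DX_i\cong DB_i\oplus V_i$, condition (L3) holds. Hence $C$ is quasi-hereditary, with $B_0=Q$ as a section.

The images of $\iota^+$ and $\iota^-$ in $S_0$ also give
$$C\Big/\sum_{i\ne0}C1_iC\ \cong\ Q/\operatorname{im}\mu .\tag{5}$$

*The corner.* Suppose $e\in\operatorname{im}\mu$. Then $\mu:e(DQ)e\to eQe$ is surjective, hence bijective by dimension. Let $\varepsilon\in e(DQ)e$ be the preimage of $e$, and put $\hat e=\iota^-\varepsilon\in S_0$.

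By (4), $\hat e$ is an idempotent with $\pi^-\hat e=e$ and $\pi^+\hat e=0$. Moreover $\hat eC\hat e\subseteq\iota^-(e(DQ)e)$, and $\pi^-$ is injective on that space. So $\pi^-:\hat eC\hat e\to eQe$ is an isomorphism.

Since $\pi^+\hat e=0$, we have $\hat eX_i=0$ for $i\ne0$. Hence $\hat e\Delta(i,\lambda)=0$ for $i\ne0$, while $\hat e\Delta(0,\lambda)=e\Delta(\lambda)$. This proves the equivalence in Theorem B and the assertion about standard modules.

### 4.4. Covers

Let $(Q,e)$ be a cover of a symmetric algebra $A$ with symmetrizing trace $\tau$. Then $Qe\cong\operatorname{Hom}_A(eQ,A)\cong D(eQ)$. Consider the bimodule map
$$\kappa:Qe\otimes_AeQ\to DQ,\qquad \kappa(u\otimes v)(q)=\tau(vqu).$$
Its dual is the natural map $Q\to\operatorname{End}_A(eQ)^{\rm op}$, so $\kappa$ is bijective. This isomorphism is due to Fang and Koenig [FK1].

Define $\mu(\kappa(u\otimes v))=uv$. This map is self-adjoint because $\tau(vu'v'u)=\tau(v'uvu')$, and its image contains $e$.

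### 4.5. Dualities

Suppose in addition that $Q$ has a duality preserving $e$ and $\tau$. Write $\phi^*=\phi\circ*$. Then $\kappa(u\otimes v)^*=\kappa(v^*\otimes u^*)$, so $\mu$ commutes with $*$.

Choose $T$ as in Lemma 3(b). Denote by $*$ both the bijection $T\to DT$, $x\mapsto(x,\cdot)$, and its inverse. Then $(bxc)^*=c^*x^*b^*$ and $\langle x^*,y^*\rangle=\langle x,y\rangle$. Consequently $[x,y]^*=[y^*,x^*]$.

For $x,y\in T$ and $\xi\in DT$ we therefore have $(x\xi)^*=\xi^*x^*$, and
$$(\xi y)^*x^*=((x\xi)y)^*=y^*(\xi^*x^*)=(y^*\xi^*)x^* .$$
As $DT$ is faithful over $R$, this gives $(\xi y)^*=y^*\xi^*$. So every $\mu_i$ commutes with $*$.

By (3) and the multiplication rules, the formulas
$$(b,\phi)^*=(b^*,\phi^*),\qquad (x^\pm)^*=(x^*)^\mp$$
define an involution of $C$. It fixes the $1_i$ and $\hat e$.

For a simple module $L=L(i,\lambda)$, the space $1_iL$ is a simple $B_i$-module. Thus $\operatorname{End}L=k$, and Lemma 2 with $g=1_i$ supplies a nonzero symmetric contravariant form on $L$. So $*$ is a duality, and Theorem B is proved. ∎

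## 5. Cellular algebras

Recall from [GL] that an algebra $A$ with involution is *cellular* if it has a basis $c^\lambda_{st}$, with $\lambda$ in a poset and $s,t$ in a nonempty set depending on $\lambda$, such that
$$(c^\lambda_{st})^*=c^\lambda_{ts},\qquad ac^\lambda_{st}\equiv\sum_{s'}r_a(s',s)\,c^\lambda_{s't}\pmod{A^{>\lambda}} .$$
Here $A^{>\lambda}$ is spanned by the higher cells, and the coefficients do not depend on $t$. They define the cell module $W(\lambda)$.

By [GL, §§2–3], $W(\lambda)$ has a symmetric contravariant form, and $A^{\ge\lambda}/A^{>\lambda}=W(\lambda)\otimes W(\lambda)$ with
$$a(v\otimes w)=av\otimes w,\qquad (v\otimes w)^*=w\otimes v,\qquad (v\otimes w)u=(w,u)v.\tag{6}$$
The nonzero quotients of cell modules by the radicals of their forms are absolutely simple and exhaust the simple modules. In particular, $*$ is a duality.

### 5.1. Proof of Theorem C

Let $B$ be an algebra with involution. Let $U$ be a possibly non-unital $B$-module with a symmetric contravariant form. The rules (6) make
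$$B[U]=B\oplus(U\otimes U)$$
an associative algebra with involution, acting on $U$. It has $B$ as a subalgebra and $U\otimes U$ as an ideal, with $(u\otimes v)(u'\otimes v')=(v,u')\,u\otimes v'$.

Write $U=1_BU\perp U_0$, where $U_0$ is the kernel of $1_B$. If $U_0$ is nondegenerate, then $U_0\otimes U_0=\operatorname{End}_k(U_0)$ has an identity $p_0$, and $1_B+p_0$ is the identity of $B[U]$.

We prove the first assertion of Theorem C by induction on the number of cells, together with the following property:

> **(†)** No standard $Q$-module has a nonzero submodule killed by $e$.

The induction starts with $A=Q=0$. For the inductive step, let $W$ be the cell module of the highest cell and put $\bar A=A/(W\otimes W)$. The cellular basis gives a linear section $s:\bar A\to A$ commuting with $*$.

**Step 1: the extension $A\to\bar A$ splits after enlargement.** Let $V$ be a space with a nondegenerate symmetric form, on which $A$ acts by zero. Put $U=W\perp V$.

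The two copies of $W\otimes W$ in $A[U]$ act identically on $U$, so the differences of corresponding elements form a $*$-stable ideal. The quotient by this ideal is
$$A'=\begin{pmatrix}A&W\otimes V\\ V\otimes W&V\otimes V\end{pmatrix},\qquad V\otimes V=\operatorname{End}_k(V).$$
With $e=1_A$, we have $eA'e=A$, $eU=W$ and $A'/(U\otimes U)=\bar A$.

We now choose $V$ so that $A'\to\bar A$ has a multiplicative section commuting with $*$. The argument is an algebraic form of Stinespring's dilation [St]. Put
$$c(a,b)=s(ab)-s(a)s(b)\in W\otimes W .$$
Since $c(a,b)^*=c(b^*,a^*)$, the form
$$(a\otimes\alpha,\ b\otimes\beta)=(\alpha\otimes\beta)\bigl(c(a^*,b)\bigr)$$
on $\bar A\otimes DW$ is symmetric. Let $V$ be the quotient by its radical. For dual bases $w_j$ and $w^j$ of $W$ and $DW$, put
$$y(b)=\sum_j\overline{b\otimes w^j}\otimes w_j\in V\otimes W,\qquad x(a)=y(a^*)^*\in W\otimes V .$$
Then
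$$x(a)y(b)=s(ab)-s(a)s(b).\tag{7}$$

View $y(b)$ as a map $DW\to V$ and $x(a)$ as a map $V\to W$. The images of the $y(b)$ span $V$. By nondegeneracy, the kernels of the $x(a)$ intersect in zero.

By (7), the cocycle identity $c(ab,d)+c(a,b)s(d)=c(a,bd)+s(a)c(b,d)$ becomes
$$\bigl(x(ab)-s(a)x(b)\bigr)y(d)=x(a)\bigl(y(bd)-y(b)s(d)\bigr).\tag{8}$$
Suppose $\sum_jy(d_j)\alpha_j=0$ with $\alpha_j\in DW$. By (8), the vector $\sum_j\bigl(y(bd_j)-y(b)s(d_j)\bigr)\alpha_j$ is killed by every $x(a)$, so it is zero. Hence the first formula below defines a unique $\rho(b)\in\operatorname{End}_k(V)$, and the second follows from (8):
$$\rho(b)y(d)=y(bd)-y(b)s(d),\qquad x(a)\rho(b)=x(ab)-s(a)x(b).\tag{9}$$

Applying $*$ to the second formula gives $\rho(b)^*=\rho(b^*)$. Also
$$\begin{aligned}\rho(a)\rho(b)y(d)&=y(abd)-y(a)s(bd)-y(ab)s(d)+y(a)s(b)s(d)\\&=\bigl(\rho(ab)-y(a)x(b)\bigr)y(d),\end{aligned}$$
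so $\rho(ab)=y(a)x(b)+\rho(a)\rho(b)$. Together with (7) and (9), this says that
$$\theta(a)=\begin{pmatrix}s(a)&x(a)\\y(a)&\rho(a)\end{pmatrix}$$
is a multiplicative section commuting with $*$.

Enlarge $V$ by an orthogonal vector $v$ with $(v,v)=1$, keeping the same $\theta$. Through $\theta$, the space $U$ is a non-unital $\bar A$-module, and $A'=\bar A[U]$.

Write $U=U_1\perp U_0$ with $U_1=\theta(1)U$ and $U_0=\ker\theta(1)$. The element $1-\theta(1)$ lies in $U\otimes U$, so it kills the radical of the form. It acts as the identity on $U_0$. Hence $U_0$ is nondegenerate.

**Step 2: construction of $Q$.** By induction, $\bar A=\bar e\bar Q\bar e$ with all the stated properties. Extend $U_1$ to a $\bar Q$-module $\widetilde U_1$ by Lemma 2, and put
$$E=\widetilde U_1\perp U_0,\qquad Q=\bar Q[E].$$
The corner of $Q$ at the self-adjoint idempotent $\bar e+p_0$ is $\bar A[U]=A'$. Thus $e\in A'\subseteq Q$ satisfies $eQe=A$ and $eE=W$. The projection $Q\to\bar Q$ restricts to $A\to\bar A$.

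For the idempotent $f=v\otimes v$ we have
$$fQf=k,\qquad Qf\cong E,\qquad QfQ=E\otimes E\cong Qf\otimes fQ,\qquad Q/QfQ=\bar Q .$$
By Lemma 1, $Q$ is quasi-hereditary. Its standard modules are those of $\bar Q$ together with the highest one, $E$. They truncate to the required cell modules.

Every vector outside the radical of the form on $E$ generates $E$. So the new simple module is the quotient of $E$ by that radical. Since $fQf=k$, it follows that $*$ is a duality on $Q$.

To check (†), let $X\subseteq E$ be a submodule with $eX=0$. It is proper because $eE\ne0$, so it lies in the radical of the form. It is therefore killed by $E\otimes E$, which contains $p_0$ and $e-\bar e$. Thus $X\subseteq\widetilde U_1$ and $\bar eX=0$. Lemma 2 gives $X=0$, completing the induction.

**Step 3: the cover property.** Suppose $A$ has a symmetrizing trace $\tau$. By (†), no module in $\mathcal F(\Delta)$ has a nonzero submodule killed by $e$. So every such module embeds in a direct sum of copies of $D(eQ)$.

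The kernel of the map $Qe\to D(eQ)$, $u\mapsto\tau(\,\cdot\,u)$, is killed by $e$ and hence is zero. The involution gives $\dim Qe=\dim eQ$. Thus $P=Qe\cong D(eQ)$ is projective and injective, and $P^\circ\cong P$.

What follows is a case of the doubling of dominant dimension in [FK2, CE]. Take $0\to Q\to T_0\to X\to0$ as in (R2). The module $T_0$ embeds in some $P^n$. Since $T_0^\circ\cong T_0$, it is also a quotient of $P^n$. Hence $Q\to T_0$ factors through $P^n$.

Let $N$ be a module with $eN=0$. Then $\operatorname{Hom}(N,Q)=\operatorname{Hom}(N,X)=0$. The map $\operatorname{Ext}^1(N,Q)\to\operatorname{Ext}^1(N,T_0)$ is therefore injective. It factors through $\operatorname{Ext}^1(N,P^n)=0$, so $\operatorname{Ext}^1(N,Q)=0$.

The natural map of left $Q$-modules $Q\to\operatorname{Hom}_A(eQ,eQ)$ has kernel and cokernel killed by $e$. It is thus a split injection. By adjunction, its target has no nonzero submodule killed by $e$. So it is bijective, and Theorem C is proved. ∎

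### 5.2. Proof of Theorem D

**Lemma 5.** If $\operatorname{char}k\ne2$, every symmetric cellular algebra has a $*$-invariant symmetrizing trace.

*Proof.* Let $\tau$ be a symmetrizing trace, and write $\tau\circ*=\tau(z\,\cdot)$ with $z$ central. It suffices to show that $1+z$ is invertible, for then $\tau+\tau\circ*$ is the required trace.

Let $b$ be a block idempotent. Since $*$ is a duality, $b^*=b$. Choose $\lambda$ maximal with $bW(\lambda)\ne0$, and choose a simple submodule $L\subseteq bW(\lambda)$. Then $bA^{>\lambda}=0$, so $L\otimes L$ is a nonzero ideal of $bA$.

The form $\tau(v\otimes w)$ on $L$ is contravariant. It is therefore a multiple of the symmetric one. So $\tau\circ*=\tau$ on $L\otimes L$, and by nondegeneracy $z$ acts there as $1$. Hence $(1+z)b$ is not nilpotent, and it is invertible in the local centre of $bA$. ∎

The "if" statements of Theorem D now follow from Theorem C, Lemma 5 and Theorem B.

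Conversely, suppose $\operatorname{char}k\ne2$. Let $C$ be symmetric quasi-hereditary with duality, and let $e=e^*$ be an idempotent. Then $eCe$ is symmetric. Cellularity follows by the standard argument (compare [KX]), which we recall.

Refine the order to a total order and choose self-adjoint primitive idempotents $f_\lambda$ by Lemma 3(a). Let $C^{\ge\lambda}$ and $C^{>\lambda}$ be the ideals generated by the $f_\nu$ with $\nu\ge\lambda$ and $\nu>\lambda$ respectively. They are $*$-stable, and $\Delta(\lambda)=(C/C^{>\lambda})f_\lambda$.

Arrange a standard filtration of $Ce$ with the higher labels at the bottom. Its isotypic layers are the modules $C^{\ge\lambda}e/C^{>\lambda}e$, each a direct sum of copies of $\Delta(\lambda)$. Since $f_\lambda\Delta(\lambda)=k$, multiplication gives an isomorphism
$$e\Delta(\lambda)\otimes f_\lambda(C/C^{>\lambda})e\ \xrightarrow{\ \sim\ }\ eC^{\ge\lambda}e/eC^{>\lambda}e .$$
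The involution exchanges the two tensor factors. If the elements $x_s\in eCf_\lambda$ lift a basis of $e\Delta(\lambda)$, then the products $x_sx_t^*$, taken over all $\lambda$, form a cellular basis of $eCe$. ∎

### 5.3. The question of Bellamy and Thiel

**Corollary 6.** Every cellular algebra $A$ over a field is the endomorphism algebra of a tilting module $M$ over a quasi-hereditary algebra $R$ with duality. The involution of $A$ is adjunction for a nondegenerate symmetric contravariant form on $M$, and the cell modules are the spaces $\operatorname{Hom}_R(\Delta_R(\lambda),M)$.

*Proof.* Take $(Q,e)$ from Theorem C, and $T,R$ from Lemma 3(b). Put $M=(DT)e$. By (R3), $\operatorname{End}_R(M)^{\rm op}=eQe=A$, and $A\cong A^{\rm op}$ through $*$.

Transport the form from $T$ to $DT$. Since $e=e^*$, it restricts nondegenerately to $M$ and induces the given involution on $A$.

Finally, $M=\operatorname{Hom}_Q(T,D(eQ))$, so (R3) gives $\operatorname{Hom}_R(\Delta_R(\lambda),M)\cong D(e\nabla(\lambda))$. Twisting by $*$ turns this into $e\Delta(\lambda)=W(\lambda)$. ∎

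## 6. Quotients: proof of Theorem E

The implication (1)⇒(2) is trivial.

For (2)⇒(3), let $C$ be a quasi-hereditary algebra mapping onto $A$. Number the simple $A$-modules $L(\lambda_1),\dots,L(\lambda_n)$ compatibly with the order of $C$. The module $\bigl(A/\sum_{j>i}Ae_jA\bigr)e_i$ has top $L(\lambda_i)$ and no composition factor with a higher label. It is therefore a quotient of $\Delta_C(\lambda_i)$, and so contains $L(\lambda_i)$ exactly once.

For (3)⇒(1) we use a special case of the extensions of [DR2]. Let $B$ be quasi-hereditary and $b\in M_m(B)$. Give $M_{m+1}(B)$, with indices $0,\dots,m$, the product
$$X\cdot Y=X\operatorname{diag}(1,b)\,Y .$$
Let $B(b)$ be obtained by adjoining an identity.

The matrix unit $\epsilon=E_{00}$ is an idempotent with $\epsilon B(b)\epsilon=B$. The column $B(b)\epsilon$ and the row $\epsilon B(b)$ are free over $B$. Their tensor product over $B$ maps isomorphically onto the ideal $M_{m+1}(B)$, which has codimension one. So $B(b)$ is quasi-hereditary, by Lemma 1 with $1_1=\epsilon$ and $1_0=1-\epsilon$. Also
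$$B(b)/\langle1-\epsilon\rangle\ \cong\ B/\langle b_{pq}:1\le p,q\le m\rangle.\tag{10}$$

We first show, by induction on $n$, that $A$ is a homomorphic image of a finite-dimensional quasi-hereditary algebra. If $n=1$, then $A=k$.

Otherwise put $f=1-e_1$. The algebra $fAf$ satisfies (3), so there is a surjection $\pi:B\to fAf$ with $B$ quasi-hereditary. Choose spanning families $x_1,\dots,x_m$ of $fAe_1$ and $y_1,\dots,y_m$ of $e_1Af$, and put $x_0=y_0=f$. Choose $b_{pq}\in B$ with $\pi(b_{pq})=x_py_q$ for $p,q\geq1$. Then
$$X\mapsto\sum_{p,q=0}^m y_p\,\pi(X_{pq})\,x_q$$
is multiplicative and has image $AfA$. Since $A/AfA=k$, it extends to a surjection $B(b)\to A$.

Thus $A=B'/K$ with $B'$ quasi-hereditary. Let $b'$ be a diagonal matrix whose entries span $K$. By (10), $A$ is an idempotent quotient of the quasi-hereditary algebra $Q=B'(b')$. By (5), $Q$ is an idempotent quotient of the symmetric quasi-hereditary algebra $C(Q,0)$. Each idempotent $h\in Q$ lifts to the idempotent $(h,0)\in S_0$. Hence $A$ is an idempotent quotient of $C(Q,0)$. ∎
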